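\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb{R}}

\title{The penalty free Nitsche method and unstabilized cut finite
elements for the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nitsche's method on unfitted meshes with no ghost penalty,
agglomeration or other treatment of small cuts. Both the penalty free
nonsymmetric method and the symmetric method with elementwise eigenvalue
penalties are covered. For every Lipschitz domain and every order, we prove
optimal convergence in the energy norm for almost every position of the mesh.
On uniformly convex domains in three dimensions, smooth solutions are
approximated optimally for every position. On the square and the cube, the
error of the penalty free method is unbounded at fixed mesh size, and our bound
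on the measure of the bad positions is sharp up to a logarithm. The proofs use
local functions with prescribed normal flux, as in the work of Burman, Hansbo
and Larson on the Signorini problem, and an averaging formula for the inverse
trace constants.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary
$\Gamma$ and outward normal $n$. Our model is the Dirichlet problem
\begin{equation}\label{pde}
\begin{array}{rcll}
-\Delta u&=&f&\mbox{in }\Omega,\\
u&=&g&\mbox{on }\Gamma,
\end{array}
\end{equation}
whose solution is assumed to lie in $H^{k+1}(\Omega)$ for some $k\ge1$. An
unfitted method restricts a finite element or spline space from a background
mesh to $\Omega$, and imposes the boundary condition weakly, often by Nitsche's
method \cite{Nit71}. An element may then meet $\Omega$ in an arbitrarily thin
piece, on which the inverse trace inequality degenerates.

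The existing error analysis removes this difficulty by changing the method. One
adds a ghost penalty \cite{Bu10,BH12}, aggregates elements \cite{BVM18},
replaces the flux on badly cut elements \cite{BPV20}, or adds least squares
terms \cite{LKRL22}. We refer to \cite{dP23} for a survey and to \cite{BHLL26}
for recent work on high order. In computations, two unmodified methods are also
in common use. The first is the symmetric method with a penalty obtained from an
eigenvalue problem on each cut element \cite{EDH10,Ru13}. De Prenter, Lehrenfeld
and Massing \cite{dPLM18} showed that its error bounds deteriorate on slivers,
and computed examples with diverging errors. The second is the penalty free
nonsymmetric method, analysed on fitted meshes by Burman \cite{Bu12} and
advocated as a parameter free immersed method by Schillinger et al.\ \cite{Sch16}.
Its analysis on cut meshes, by Boiveau, Burman, Claus and Larson \cite{BBCL18},
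relies on a ghost penalty. Both methods usually converge at the optimal rate in
practice. To our knowledge it has been open when, and why, they do so.

To write down the methods, let $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$
be the scalar products of $L^2(\Omega)$ and $L^2(\Gamma)$. For $\theta=\pm1$ and
a function $\beta\ge0$ on $\Gamma$, set
\begin{align}
A_h(w,v)&:=(\nabla w,\nabla v)-\langle\partial_nw,v\rangle
 +\theta\langle w,\partial_nv\rangle+\langle\beta w,v\rangle,\label{Aform}\\
L_h(v)&:=(f,v)+\theta\langle g,\partial_nv\rangle+\langle\beta g,v\rangle.\notag
\end{align}
The penalty free method is the case $\theta=1$, $\beta=0$. For spaces of order
$k$ on quasi uniform meshes we prove the following.
\begin{enumerate}
\item If $u\in H^{k+1+\nu}(\Omega)$ with $\nu>0$, then both methods satisfy
$\|u-u_h\|_{H^1(\Omega)}=O(h^k)$ along any geometrically refined sequence of
meshes, for almost every translation of that sequence (Corollary~\ref{cor:ae}).
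Theorem~\ref{thm:random} bounds the measure of the bad translations at fixed
$h$, already for $u\in H^{k+1}(\Omega)$.
\item If $d\ge3$, $\Omega$ is uniformly convex and $u\in W^{k+1,\infty}(\Omega)$,
then the optimal estimate holds on every mesh, however small the cuts
(Theorem~\ref{thm:convex}).
\item On general domains the exceptional positions are really present. For every
$k$, on the square and on the cube, the error of the penalty free method is
unbounded at fixed mesh size, even for polynomial $u$
(Theorems~\ref{thm:cube} and~\ref{thm:square}).
\end{enumerate}

Our starting point is the treatment of the Signorini problem by Burman, Hansbo
and Larson \cite{BHL17}. There the role of the penalty is taken over by a
function that is supported next to the boundary and has a prescribed normal
flux. We construct such functions on cut meshes of Lipschitz domains. Testing
with them in the manner of \cite{BHL17} would bring in the \emph{largest} inverse
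trace constant of the mesh. We use them instead to correct the fluxes of an
interpolant, as was done on fitted meshes in \cite{RWG01,Bu12}. The error then
depends only on a weighted \emph{average} of these constants.

The second ingredient is that each constant is bounded by the derivative of
$\log\det G$ under translation of the mesh, where $G$ is the mass matrix of the
cut element. Its average is therefore only logarithmically large. Telescoping of
$\log\det$ is a familiar device in regression \cite{LW82}, and averaging over
small perturbations is the viewpoint of smoothed analysis \cite{ST04}.

\section{The unfitted finite element method}
Let $\mathcal T_h$ be a collection of disjoint open convex polytopes whose
closures cover $\R^d$. Each $K\in\mathcal T_h$ has diameter at most $h$ and
contains a ball $B(x_K,c_0h)$. Let $V_h\subset C(\R^d)$ be a linear space of
functions that belong to $\mathbb P_m$, the polynomials of total degree at most
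$m$, on each element. We assume that there is a linear map
$I_h:L^2_{\rm loc}(\R^d)\to V_h$ with
\begin{equation}\label{quasi}
I_hp=p\quad\forall p\in\mathbb P_k,\qquad
\|I_hv\|_{L^\infty(K)}\le C_0h^{-d/2}\|v\|_{B(x_K,C_0h)}\quad\forall K\in\mathcal T_h .
\end{equation}
Here $\|\cdot\|_X$ is the norm of $L^2(X)$. Lagrange elements on simplices or
boxes and tensor product splines of degree $k$ are examples. These hypotheses do
not involve $\Omega$ and are invariant under translation.

For almost every $x\in\Gamma$ there is exactly one element $K$ that contains
$x-sn(x)$ for all small $s>0$. Let $\Gamma_K$ be the set of points assigned to
$K$ in this way, and let $\mathcal C_h:=\{K:|\Gamma_K|>0\}$ be the set of cut
elements. On $\Gamma_K$, derivatives of $v\in V_h$ are taken from $K$. For
$K\in\mathcal C_h$ the open set $K\cap\Omega$ is nonempty, and we define
\begin{equation}\label{kappa}
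\kappa_K:=h^{-1}+\max_{0\ne q\in\mathbb P_m}
\frac{\|q\|_{\Gamma_K}^2}{\|q\|_{K\cap\Omega}^2},\qquad
Q:=h^2\sum_{K\in\mathcal C_h}\kappa_K|\Gamma_K| .
\end{equation}
On a fitted mesh $Q$ is of size $h$. On a cut mesh it can be arbitrarily large.

The method reads: find $u_h\in V_h|_\Omega$ such that
\begin{equation}\label{FEM}
A_h(u_h,v_h)=L_h(v_h)\qquad\forall v_h\in V_h|_\Omega .
\end{equation}
All integrals are taken over $\Omega$ and $\Gamma$ and are evaluated exactly.
Let $C_K\le\kappa_K$ be the least constant such that
$\|\partial_nv\|_{\Gamma_K}^2\le C_K\|\nabla v\|_{K\cap\Omega}^2$ for all
$v\in V_h$. We take $\beta=\beta_K$ constant on each $\Gamma_K$ and assume one of
\[
\begin{array}{lll}
{\rm(N)}&\theta=1,&0\le\beta_K\le\gamma_1\kappa_K,\\[1mm]
{\rm(S)}&\theta=-1,&\gamma_0C_K\le\beta_K\le\gamma_1\kappa_K\quad\mbox{with }\gamma_0>1 .
\end{array}
\]
Case (N) contains the penalty free method, and (S) contains the eigenvalue
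choice $\beta_K=\gamma_0C_K$. By Green's formula,
\begin{equation}\label{orth}
A_h(u-u_h,v_h)=0\qquad\forall v_h\in V_h .
\end{equation}

\subsection{Preliminary results}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Omega$, $k$,
$m$, $c_0$, $C_0$, $\gamma_0$, $\gamma_1$, and on the regularity index $\nu$
where it appears. Throughout, $h\le h_0\le1/e$, where $h_0$ has the same
dependence. In particular, no constant depends on the position of the mesh. We
extend $u$ to $\R^d$ by Stein's operator \cite{St70}, which is bounded in all
the Sobolev norms used below.

Since $\Omega$ is Lipschitz, there are $r_0,\alpha>0$ such that the following
standard facts hold for $z\in\Gamma$ and $0<r\le r_0$.
\begin{itemize}
\item In suitable Cartesian coordinates, $\Omega$ coincides in $B(z,r_0)$ with
$\{x_d<b(x')\}$, where $b:\R^{d-1}\to\R$ has Lipschitz constant at most $C_\Gamma$.
\item We have $|\Gamma\cap B(z,r)|\lesssim r^{d-1}$, and both $B(z,r)\cap\Omega$
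and $B(z,r)\setminus\overline\Omega$ contain a ball of radius $\alpha r$.
\item For $v\in H^1(\Omega)$,
\begin{align}
\|v\|_{\Gamma\cap B(z,r)}&\lesssim r^{-1/2}\|v\|_{\Omega\cap B(z,Cr)}
 +r^{1/2}\|\nabla v\|_{\Omega\cap B(z,Cr)},\label{trace}\\
\inf_{c\in\R}\|v-c\|_{\Gamma\cap B(z,r)}&\lesssim
 r^{1/2}\|\nabla v\|_{\Omega\cap B(z,Cr)}.\label{poincare}
\end{align}
\end{itemize}
The number of elements within distance $O(h)$ of $\Gamma$ is $O(h^{1-d})$.
Shrinking $K$ towards a point $y\in\overline K$ shows that
\begin{equation}\label{cone}
K\cap B(y,r)\mbox{ contains a ball of radius }c_0r\qquad(0<r\le h).
\end{equation}
Let $\omega_K:=B(x_K,C_1h)$ with $C_1$ sufficiently large. Subtract a polynomial
and use \eqref{quasi}, \eqref{trace} and the Bramble--Hilbert lemma. This gives,
for $\eta:=v-I_hv$ and $2\le j\le k+1$,
\begin{align}
h^{-1}\|\eta\|_K+\|\nabla\eta\|_K+h^{-1/2}\|\eta\|_{\Gamma_K}
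 +h^{1/2}\|\nabla\eta\|_{\Gamma_K}&\lesssim h^k|v|_{H^{k+1}(\omega_K)},\label{int2}\\
\|\eta\|_{L^\infty(K)}+h\|\nabla\eta\|_{L^\infty(K)}&\lesssim
 h^j|v|_{W^{j,\infty}(\omega_K)}.\label{intinf}
\end{align}
We shall use the quantities
\[
\tn{v}^2:=\|\nabla v\|_\Omega^2+\|\beta^{1/2}v\|_\Gamma^2,\qquad
\|w\|_*^2:=\|\nabla w\|_\Omega^2+\sum_{K\in\mathcal C_h}\kappa_K\|w\|_{\Gamma_K}^2 .
\]
By \eqref{kappa} and the Cauchy--Schwarz inequality, for $w\in H^1(\Omega)$ and
$v\in V_h$,
\begin{equation}\label{cont}
\tn{w}\lesssim\|w\|_*,\qquad
|(\nabla w,\nabla v)|+|\langle w,\partial_nv\rangle|+|\langle\beta w,v\rangle|
\lesssim\|w\|_*\tn{v}.
\end{equation}

The only term of $A_h(w,v)$ not covered by \eqref{cont} is
$\langle\partial_nw,v\rangle$. We control it with the following counterpart of
the flux function of \cite{BHL17}.

\begin{lemma}\label{lem:flux}
For each $K\in\mathcal C_h$ there is $\phi_K\in V_h$, supported in a ball
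$B(x_K,Ch)$, such that
\[
\int_\Gamma\partial_n\phi_K=1,\qquad
\|\phi_K\|_{L^\infty}+h\|\nabla\phi_K\|_{L^\infty}\lesssim h^{2-d}.
\]
\end{lemma}
\begin{proof}
Let $z\in\Gamma_K$ and $r:=Rh$, with $R\ge1$ to be chosen. Take a ball
$B(y,\alpha r)\subset B(z,r)\setminus\overline\Omega$ and consider the Hopf barrier
\[
\psi(x):=\bigl(\max\{9-\sigma^2,0\}\bigr)^l,\qquad\sigma:=|x-y|/r,
\]
where $l\ge3$ is fixed with $2(l-1)\alpha^2>9d$. Then $\psi\in C^2(\R^d)$, and
for $\sigma<3$,
\[
\Delta\psi=2l\,r^{-2}(9-\sigma^2)^{l-2}\bigl(2(l-1)\sigma^2-d(9-\sigma^2)\bigr).
\]
In $\Omega$ we have $\sigma\ge\alpha$, and hence $\Delta\psi\ge0$. In
$\Omega\cap B(z,r)$ we also have $\sigma\le2$, and hence
$\Delta\psi\gtrsim r^{-2}$. The latter set contains a ball of radius $\alpha r$, so
\[
\int_\Gamma\partial_n\psi=\int_\Omega\Delta\psi\gtrsim r^{d-2}.
\]
By \eqref{quasi}, $\psi-I_h\psi$ is supported in $B(z,Cr)$. By \eqref{intinf},
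its gradient is $O(hr^{-2})$. Its total flux through $\Gamma$ is thus
$O(R^{-1}r^{d-2})$, with a constant independent of $R$. Fix $R$ so large that
$\int_\Gamma\partial_nI_h\psi\gtrsim r^{d-2}$, and let $\phi_K$ be $I_h\psi$
divided by this number. The bounds follow from \eqref{intinf}.
\end{proof}

The fluxes of different $\phi_K$ need not be biorthogonal in any sense. The next
lemma only needs them to cancel local means.

\begin{lemma}\label{lem:interp}
There are a constant $C_2$ and $w_h\in V_h$ such that, with $\xi:=u-w_h$ and
$B_K:=B(x_K,C_2h)$,
\begin{align}
\|\xi\|_{H^1(\Omega)}&\lesssim h^k\|u\|_{H^{k+1}(\Omega)},\label{xi1}\\
|\langle\partial_n\xi,v\rangle|&\lesssim
 h^k\|u\|_{H^{k+1}(\Omega)}\|\nabla v\|_\Omega&&\forall v\in H^1(\Omega),\label{xi2}\\
\|\xi\|_{\Gamma_K}^2&\lesssim h^{2k+1}|u|_{H^{k+1}(B_K)}^2
 &&\forall K\in\mathcal C_h.\label{xi3}
\end{align}
If $u\in W^{k+1,\infty}(\Omega)$, then also
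$\|\xi\|_{L^\infty(\Gamma)}\lesssim h^{k+1}\|u\|_{W^{k+1,\infty}(\Omega)}$.
\end{lemma}
\begin{proof}
Let $\eta:=u-I_hu$ and $a_K:=h^k|u|_{H^{k+1}(\omega_K)}$, and define
\[
m_K:=\int_{\Gamma_K}\partial_n\eta,\qquad
w_h:=I_hu+\sum_{K\in\mathcal C_h}m_K\phi_K .
\]
By \eqref{int2}, $|m_K|\lesssim h^{d/2-1}a_K$. Lemma~\ref{lem:flux} then gives
\[
\|m_K\phi_K\|_{L^\infty}+h\|m_K\nabla\phi_K\|_{L^\infty}\lesssim h^{1-d/2}a_K .
\]
The supports of the $\phi_K$ have diameter $O(h)$ and bounded overlap. Together
with \eqref{int2} this proves \eqref{xi1} and \eqref{xi3}. The maximum norm bound
follows from \eqref{intinf} and
$a_K\lesssim h^{k+d/2}\|u\|_{W^{k+1,\infty}(\Omega)}$.

For \eqref{xi2}, write $\langle\partial_n\xi,v\rangle=\sum_K\ell_K(v)$ with
\[
\ell_K(v):=\int_{\Gamma_K}\partial_n\eta\,v-m_K\int_\Gamma\partial_n\phi_K\,v .
\]
The density of $\ell_K$ is supported in $\Gamma\cap B(x_K,Ch)$ and has $L^2$ norm
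$O(h^{-1/2}a_K)$. Moreover $\ell_K(1)=0$. Hence \eqref{poincare} gives
$|\ell_K(v)|\lesssim a_K\|\nabla v\|_{\Omega\cap B(x_K,C'h)}$. Summation over $K$
completes the proof.
\end{proof}

We end with two bounds for inverse trace constants. The first is well known.

\begin{lemma}\label{lem:convex}
If a bounded convex domain $D$ contains a ball of radius $\rho$, then
$\|q\|_{\partial D}^2\lesssim\rho^{-1}\|q\|_D^2$ for all $q\in\mathbb P_m$.
\end{lemma}
\begin{proof}
Place the origin at the centre of the ball. Then $x\cdot n\ge\rho$ on
$\partial D$. By equivalence of norms for polynomials of one variable,
\[
\|q\|_D^2=\int_{\partial D}(x\cdot n)\int_0^1q(sx)^2s^{d-1}\,ds\,dS(x)
\gtrsim\rho\|q\|_{\partial D}^2 .
\]
\end{proof}

For the second, translate the mesh by a vector $t$ that is uniformly distributed
in $B(0,\tau)$, where $0<\tau\le h$. Let $\kappa_K(t)$ be the constant
\eqref{kappa} of $K+t$, with $\kappa_K(t):=0$ if $K+t$ is not cut. Probability
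and expectation are denoted by ${\rm Pr}$ and ${\rm E}$.

\begin{lemma}\label{lem:logdet}
Let $K\in\mathcal T_h$ with ${\rm dist}(K,\Gamma)\le h$, and let $0<\rho\le h$.
There is a set $Z_K$ of translations such that
\[
{\rm Pr}(Z_K)\lesssim\frac\rho\tau,\qquad
{\rm E}\bigl[\kappa_K\mathbf 1_{\{t\notin Z_K\}}\bigr]
\lesssim\frac1\tau\log\frac{2h}\rho .
\]
\end{lemma}
\begin{proof}
All the translates of $\overline K$ lie in one ball $B(z,r_0)$ with $z\in\Gamma$.
Use the coordinates of that ball, write $t=(t',-s)$, and fix $t'$. Set
\[
\chi(x):=x_d-b(x'+t'),\qquad D(s):=\{x\in K:\chi(x)<s\},\qquad
s_0:=\min_{\overline K}\chi .
\]
For $|t|<\tau$ we have $(K+t)\cap\Omega=D(s)+t$, which is empty if $s\le s_0$.
Let $p$ be the column vector of an $L^2(K)$-orthonormal basis of $\mathbb P_m$.
For $s\in\R$ define the positive semidefinite matrices
\[
G(s):=\int_{D(s)}pp^T\,dx,\qquad
H(s):=\int_{\R^{d-1}}(\mathbf 1_K\,pp^T)\bigl(x',b(x'+t')+s\bigr)\,dx' .
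\]
By Fubini's theorem, $G$ is Lipschitz and $G'=H$ almost everywhere. Also, $G(s)$
is positive definite for $s>s_0$, and it is the identity for large $s$.

The graphs $\{\chi=s\}$ are disjoint. So, for all but countably many $s$, they
meet $\partial K$ in a set of surface measure zero. On these graphs
$dS\le(1+C_\Gamma)\,dx'$. The maximum in \eqref{kappa} is therefore at most
$1+C_\Gamma$ times the largest eigenvalue of $G^{-1}H$. All eigenvalues of this
matrix are nonnegative, so for almost every $s>s_0$ with $|t|<\tau$,
\begin{equation}\label{logdet}
\kappa_K(t)-h^{-1}\lesssim{\rm tr}\,\bigl(G(s)^{-1}G'(s)\bigr)
=\frac{d}{ds}\log\det G(s).
\end{equation}

Let $y\in\overline K$ satisfy $\chi(y)=s_0$. Then $D(s_0+\rho)$ contains
$K\cap B(y,\rho/(1+C_\Gamma))$. By \eqref{cone} it contains a ball $B$ of radius
$c\rho$. For $q\in\mathbb P_m$, scaling gives
\[
\|q\|_K\lesssim h^{d/2}(h/\rho)^m\|q\|_{L^\infty(B)}
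\lesssim(h/\rho)^{m+d/2}\|q\|_B .
\]
Thus every eigenvalue of $G(s_0+\rho)$ is $\gtrsim(\rho/h)^{2m+d}$, and
\begin{equation}\label{tele}
\int_{s_0+\rho}^\infty\frac{d}{ds}\log\det G(s)\,ds
=-\log\det G(s_0+\rho)\lesssim\log\frac{2h}\rho .
\end{equation}
The number $s_0=s_0(t')$ depends continuously on $t'$. The set
\[
Z_K:=\{(t',-s)\in B(0,\tau):s_0(t')<s<s_0(t')+\rho\}
\]
has measure $O(\rho\tau^{d-1})$, which is the first claim. For the second,
integrate \eqref{tele} over $|t'|<\tau$, divide by $|B(0,\tau)|$, and use
\eqref{logdet} and $h^{-1}\le\tau^{-1}$.
\end{proof}

\section{Existence and uniqueness of discrete solutions}
Without a penalty, $A_h(v,v)$ does not see constants. They are detected by the
test function
\[
\phi:=\sum_{K\in\mathcal C_h}\frac{|\Gamma_K|}{|\Gamma|}\,\phi_K .
\]
By Lemma~\ref{lem:flux}, $\phi$ is supported within distance $O(h)$ of $\Gamma$,
and $\|\phi\|_{L^\infty}+h\|\nabla\phi\|_{L^\infty}\lesssim h$. Since
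$Q\ge h|\Gamma|$, it follows that
\begin{equation}\label{phi}
\int_\Gamma\partial_n\phi=1,\qquad\|\partial_n\phi\|_\Gamma\lesssim1,\qquad
\|\phi\|_*^2\lesssim h+Q\lesssim Q .
\end{equation}

\begin{proposition}\label{prop:pos}
Assume {\rm(N)} or {\rm(S)}. Then, for all $v\in V_h$,
\begin{equation}\label{pos}
\tn{v}^2\lesssim A_h(v,v),\qquad
\|v\|_\Omega\lesssim(1+Q^{1/2})\tn{v}+|A_h(v,\phi)| .
\end{equation}
\end{proposition}
\begin{proof}
In case (N), $A_h(v,v)=\tn{v}^2$. In case (S),
\[
2|\langle\partial_nv,v\rangle|\le
2\gamma_0^{-1/2}\|\nabla v\|_\Omega\|\beta^{1/2}v\|_\Gamma
\le\gamma_0^{-1/2}\tn{v}^2 ,
\]
so $A_h(v,v)\ge(1-\gamma_0^{-1/2})\tn{v}^2$.

For the second claim, \eqref{Aform}, \eqref{cont} and \eqref{phi} give
\begin{align*}
|\langle v,\partial_n\phi\rangle|
&=|A_h(v,\phi)-(\nabla v,\nabla\phi)+\langle\partial_nv,\phi\rangle
 -\langle\beta v,\phi\rangle|\\
&\lesssim|A_h(v,\phi)|+Q^{1/2}\tn{v}.
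\end{align*}
The mean $\bar v$ of $v$ over $\Omega$ equals
$\langle v,\partial_n\phi\rangle-\langle v-\bar v,\partial_n\phi\rangle$. We
conclude with the Poincar\'e and trace inequalities
$\|v-\bar v\|_\Omega+\|v-\bar v\|_\Gamma\lesssim\|\nabla v\|_\Omega$.
\end{proof}

\begin{proposition}
Under {\rm(N)} or {\rm(S)}, problem \eqref{FEM} has a unique solution for every
position of the mesh.
\end{proposition}
\begin{proof}
The system is square and finite dimensional. If $A_h(v,\cdot)$ vanishes on
$V_h$, then \eqref{pos} gives first $\tn{v}=0$ and then $v=0$ in $\Omega$.
\end{proof}

\section{A priori error estimates}
We assume (N) or (S) throughout this section. The first estimate holds for every
position of the mesh. It involves the cuts only through $Q$ and
\[
\Lambda(u)^2:=\sum_{K\in\mathcal C_h}h\kappa_K\,|u|_{H^{k+1}(B_K)}^2 .
\]

\begin{theorem}\label{thm:main}
Let $u\in H^{k+1}(\Omega)$ and $\mathcal E:=\|u\|_{H^{k+1}(\Omega)}+\Lambda(u)$.
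Then
\begin{equation}\label{main}
\|\nabla(u-u_h)\|_\Omega\lesssim h^k\mathcal E,\qquad
\|u-u_h\|_\Omega\lesssim(1+Q^{1/2})\,h^k\mathcal E .
\end{equation}
If $u\in W^{k+1,\infty}(\Omega)$, the same bounds hold with
$\mathcal E:=(1+Q^{1/2})\|u\|_{W^{k+1,\infty}(\Omega)}$.
\end{theorem}
\begin{proof}
Take $w_h$ and $\xi$ from Lemma~\ref{lem:interp}. For either definition of
$\mathcal E$, that lemma gives $\|\xi\|_*\lesssim h^k\mathcal E$. Let
$e_h:=u_h-w_h$. By \eqref{orth}, \eqref{cont} and \eqref{xi2},
\[
|A_h(e_h,v)|=|A_h(\xi,v)|\lesssim\|\xi\|_*\tn{v}+|\langle\partial_n\xi,v\rangle|
\lesssim h^k\mathcal E\,\tn{v}\qquad\forall v\in V_h .
\]
The choice $v=e_h$ and \eqref{pos} give $\tn{e_h}\lesssim h^k\mathcal E$. The
choice $v=\phi$ gives $|A_h(e_h,\phi)|\lesssim Q^{1/2}h^k\mathcal E$. The second
bound in \eqref{pos} then yields
$\|e_h\|_\Omega\lesssim(1+Q^{1/2})h^k\mathcal E$. Finally, use $u-u_h=\xi-e_h$
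and \eqref{xi1}.
\end{proof}

Next we average over the position of the mesh. Let $S_h$ be the set of points in
$\R^d$ within distance $(C_2+3)h$ of $\Gamma$.

\begin{theorem}\label{thm:random}
Let $u\in H^{k+1}(\Omega)$, $0<\tau\le h$ and $0<\varepsilon<1$, and set
\[
M:=\frac h{\varepsilon\tau}\log\frac2{\varepsilon\tau}.
\]
Translate the mesh by a vector uniformly distributed in $B(0,\tau)$. With
probability at least $1-\varepsilon$,
\begin{equation}\label{QL}
Q\lesssim hM,\qquad\Lambda(u)^2\lesssim M|u|_{H^{k+1}(S_h)}^2 ,
\end{equation}
and consequently
\begin{equation}\label{random}
\|\nabla(u-u_h)\|_\Omega\lesssim
h^k\bigl(\|u\|_{H^{k+1}(\Omega)}+M^{1/2}|u|_{H^{k+1}(S_h)}\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Only the $O(h^{1-d})$ elements with ${\rm dist}(K,\Gamma)\le h$ can be cut after
the translation. All sums below run over these elements. Apply
Lemma~\ref{lem:logdet} with $\rho:=c\,\varepsilon\tau h^{d-1}$, where $c\le1$ is
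so small that $Z:=\bigcup_KZ_K$ has probability at most $\varepsilon/3$. Since
$\tau\le h$, we have $\log(2h/\rho)\lesssim\log(2/(\varepsilon\tau))$. Therefore
\[
{\rm E}\bigl[h\kappa_K\mathbf 1_{\{t\notin Z\}}\bigr]\lesssim\varepsilon M .
\]
The ball $B_K':=B(x_K,(C_2+1)h)$ contains $B_K+t$ and does not depend on $t$.
These balls lie in $S_h$ and have bounded overlap. Moreover,
\[
Q\lesssim h^d\sum_Kh\kappa_K(t),\qquad
\Lambda(u)^2\le\sum_Kh\kappa_K(t)\,|u|_{H^{k+1}(B_K')}^2 .
\]
After multiplication by $\mathbf 1_{\{t\notin Z\}}$, the right hand sides have
expectations $O(\varepsilon hM)$ and $O(\varepsilon M|u|_{H^{k+1}(S_h)}^2)$. By
Markov's inequality, each exceeds $3/\varepsilon$ times its expectation with
probability at most $\varepsilon/3$. This proves \eqref{QL}, and \eqref{random}
follows from Theorem~\ref{thm:main}.
\end{proof}

For $\tau=h$ and fixed $\varepsilon$, estimate \eqref{random} is optimal up to
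the factor $|\log h|^{1/2}$. This factor multiplies a norm over a thin strip, so
any extra regularity removes it.

\begin{corollary}\label{cor:ae}
Let $u\in H^{k+1+\nu}(\Omega)$ with $0<\nu<\frac12$. For $\tau=h$, the estimate
\begin{equation}\label{opt}
\|u-u_h\|_{H^1(\Omega)}\lesssim h^k\|u\|_{H^{k+1+\nu}(\Omega)}
\end{equation}
holds with probability at least $1-h^{2\nu}|\log h|$.

Let $\mathcal T_{h_j}$ be any sequence of meshes satisfying the hypotheses of
Section~2 uniformly, with $h_j\le q^j$ for some $q<1$. Then, for almost every
$t\in\R^d$, estimate \eqref{opt} holds on $\mathcal T_{h_j}+t$ for all
sufficiently large $j$.
\end{corollary}
\begin{proof}
In each boundary chart, $S_h$ meets every vertical line in a set of length
$O(h)$. H\"older's inequality and the embedding
$H^\nu(\R)\subset L^{2/(1-2\nu)}(\R)$ on these lines give
$\|v\|_{S_h}\lesssim h^\nu\|v\|_{H^\nu(\R^d)}$. Hence
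$|u|_{H^{k+1}(S_h)}\lesssim h^\nu\|u\|_{H^{k+1+\nu}(\Omega)}$.

Take $\varepsilon:=h^{2\nu}|\log h|$, which we may assume is less than one. Then
$M\lesssim h^{-2\nu}$, and \eqref{QL} gives $Q\lesssim1$ and
$\Lambda(u)\lesssim\|u\|_{H^{k+1+\nu}(\Omega)}$. Now \eqref{opt} follows from
\eqref{main}.

For the last claim, cover $B(0,R)$, $R\ge1$, by $O(R^dh_j^{-d})$ balls of radius
$h_j$. Apply the first claim to the mesh translated to each centre. The
translations in $B(0,R)$ for which \eqref{opt} fails on level $j$ lie in a set of
measure $O(R^dh_j^{2\nu}|\log h_j|)$. These numbers are summable in $j$, and the
Borel--Cantelli lemma applies.
\end{proof}

For $u\in W^{k+1,\infty}(\Omega)$, Theorem~\ref{thm:main} gives the optimal rate
as soon as $Q\lesssim1$. This condition can be checked by computation and does
not involve $u$. By \eqref{QL}, it holds with probability at least
$1-\varepsilon$ whenever $\varepsilon\tau\ge h^2|\log h|$. A random shift of size
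$h^2|\log h|/\varepsilon$ is therefore enough.

Curvature can make the shift unnecessary. A convex domain is called uniformly
convex if there is $c_\Omega>0$ such that
$B(\frac{x+y}2,c_\Omega|x-y|^2)\subset\Omega$ for all $x,y\in\overline\Omega$.
Balls and ellipsoids are examples.

\begin{theorem}\label{thm:convex}
Let $d\ge3$, let $\Omega$ be uniformly convex, and let
$u\in W^{k+1,\infty}(\Omega)$. Then, for every position of the mesh,
\[
\|u-u_h\|_{H^1(\Omega)}\lesssim h^k\|u\|_{W^{k+1,\infty}(\Omega)} .
\]
\end{theorem}
\begin{proof}
Let $K\in\mathcal C_h$ and $\ell:={\rm diam}\,\Gamma_K\in(0,h]$. Choose
$x,y\in\overline{\Gamma_K}$ at distance $\ell$. Their midpoint lies in
$\overline K$, and the ball of radius $c_\Omega\ell^2$ around it lies in
$\Omega$. By \eqref{cone}, the convex set $K\cap\Omega$ contains a ball of radius
$c_0c_\Omega\ell^2$. Lemma~\ref{lem:convex} gives
$\kappa_K\lesssim h^{-1}+\ell^{-2}$. Since $|\Gamma_K|\lesssim\ell^{d-1}$ and
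$d\ge3$,
\[
\kappa_K|\Gamma_K|\lesssim h^{d-2}+\ell^{d-3}\lesssim h^{d-3}.
\]
There are $O(h^{1-d})$ cut elements, so $Q\lesssim1$. Apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
We now show that the penalty free method, $\theta=1$ and $\beta=0$, can fail next
to flat boundaries. The configurations are slivers, like those used in
\cite{dPLM18} for the symmetric method. On a sliver, the normal derivative of a
test function acts as a Lagrange multiplier, and the resulting constraints may be
incompatible with the boundary data.

Split the cube $[0,a]^d$ into the $d!$ simplices
$\{a\ge x_{\pi(1)}\ge\dots\ge x_{\pi(d)}\ge0\}$. Extend this partition to $\R^d$
by reflection in the grid hyperplanes. Then split each of these macro simplices
into $d+1$ simplices at its barycentre. We take $h=\sqrt d\,a$, and let $V_h$ be
the Lagrange space of degree $k$ on the resulting mesh. In both examples $u$ is a
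fixed polynomial and $\eta:=u-I_hu$. Constants may now depend on $u$.

Let $F$ be a macro face in a grid hyperplane, and let $T_F$ be a macro simplex
adjacent to it. In coordinates $(y,z)$, with $z$ the height above $F$, we have
$T_F\subset F\times[0,a]$. Let $\lambda_F$ be the hat function of the barycentre
of $T_F$, which has height $a_d:=a/(d+1)$. For $\mu\in\mathbb P_{k-1}(F)$ with
$|\mu|\lesssim1$, set
\[
v_F(y,z):=a_d\,\lambda_F(y,z)\,\mu(y),\qquad v_F\in V_h .
\]

\begin{lemma}\label{lem:sliver}
Suppose that in the prism $F\times[0,a]$ the domain is $\{z<\delta\}$ and its
boundary is $\{z=\delta\}$, where $0<\delta\le a_d/2$. Let
$P_F:=F\times(0,\delta)$. Then, for all $w\in V_h$,
\begin{align}
\Bigl|A_h(w,v_F)-\int_Fw\mu\Bigr|&\lesssim
\delta^{1/2}h^{(d-1)/2}\|\nabla w\|_{P_F}+\delta h^{d-2}\|w\|_{L^\infty(F)},
\label{sl1}\\
\Bigl|A_h(\eta,v_F)-\int_F\eta\mu\Bigr|&\lesssim\delta h^{k+d-1}.\label{sl2}
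\end{align}
\end{lemma}
\begin{proof}
In $P_F$ we have $|v_F|\lesssim\delta$ and $|\nabla v_F|\lesssim1$. On the
element with base $F$ we have $v_F=z\mu(y)$. Thus
$\tilde\mu:=\partial_nv_F(\cdot,\delta)$ is bounded, and it equals $\mu$ outside
a subset of $F$ of measure $O(\delta h^{d-2})$. For $w\in V_h$ or $w=\eta$,
\begin{align*}
A_h(w,v_F)-\int_Fw\mu={}&\int_{P_F}\nabla w\cdot\nabla v_F
 -\int_F(v_F\,\partial_nw)(\cdot,\delta)\\
&+\int_F\bigl(w(\cdot,\delta)-w(\cdot,0)\bigr)\tilde\mu
 +\int_Fw(\cdot,0)(\tilde\mu-\mu).
\end{align*}
Up to a constant, this is bounded by
\[
\|\nabla w\|_{L^1(P_F)}+\delta\|\partial_nw\|_{L^1(\Gamma\cap T_F)}
+\delta h^{d-2}\|w\|_{L^\infty(F)} .
\]
For $w=\eta$, \eqref{intinf} now gives \eqref{sl2}.

Every element $K\subset T_F$ has a vertex in $F$. By \eqref{cone}, the convex set
$K\cap\Omega$ contains a ball of radius $c_0\delta$. For $w\in V_h$,
Lemma~\ref{lem:convex} therefore gives
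$\|\partial_nw\|_{\Gamma\cap T_F}\lesssim\delta^{-1/2}\|\nabla w\|_{P_F}$, and
\eqref{sl1} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Problem on a cube}
\begin{theorem}\label{thm:cube}
Let $\Omega=(0,1)^3$ and $u=x_1^jx_2$, where $j$ is the odd number in
$\{k,k+1\}$. There is $c>0$ with the following property for all small $h$. If the
mesh is translated so that $\{x_3=1-\delta\}$ is a grid plane, with
$0<\delta\le c\,h^{2(j+1-k)}$, then
\[
\|\nabla(u-u_h)\|_\Omega\gtrsim h^{j+1}\delta^{-1/2}.
\]
\end{theorem}
\begin{proof}
The macro faces in this plane form diamonds $D=\{|y_1|+|y_2|\le a\}$ of four
right triangles each. Here $y$ is the horizontal coordinate relative to the
centre of $D$. We use the diamonds contained in the open cross section of the
cube. Their number is of order $h^{-2}$. Define the Jacobi polynomial $J$ of
degree $k-1$ by
\begin{equation}\label{jacobi}
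\int_0^1\sigma(1-\sigma)^2J(\sigma)p(\sigma)\,d\sigma
=\int_0^1\sigma^k(1-\sigma)^{k+1}p^{(k-1)}(\sigma)\,d\sigma
\end{equation}
for all polynomials $p$; this is Rodrigues' formula. On $D$ let
$\mu(y):={\rm sign}(y_1y_2)J(|y_1|/a)$, and let $v_D:=\sum_{F\subset D}v_F$, with
the simplices $T_F$ above the plane.

Let $F_+$ be the triangle in the first quadrant. For continuous $w$,
\[
\int_Dw\mu=\int_{F_+}w^o(y)J(y_1/a)\,dy,\qquad
w^o(y):=\sum_{e_1,e_2=\pm1}e_1e_2\,w(e_1y_1,e_2y_2).
\]
If $w\in V_h$, then $w^o$ is a polynomial of degree at most $k$ on $F_+$ that
vanishes on both axes. It is therefore a combination of monomials
$y_1^{i+1}y_2^{l+1}$ with $i+l\le k-2$. Integrate in $y_2$ and use
\eqref{jacobi} with $p=\sigma^i(1-\sigma)^l$. This shows that $\int_Dw\mu=0$.

The function $u^o$ is $4y_1^jy_2$ plus monomials of the same kind. Hence
\eqref{jacobi} with $p=\sigma^{j-1}$ gives
\begin{equation}\label{moment}
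\int_D\eta\mu=\int_Du\mu=c_*a^{j+3},
\end{equation}
where $c_*>0$ depends only on $k$.

Since $v_D$ is odd in $y_1$, we have $A_h(1,v_D)=0$. In \eqref{sl1} we may
therefore subtract from $w$ its value at the centre of $D$. Let $\Omega_D$ be the
part of $\Omega$ in the vertical prism through $D$. An inverse inequality on the
uncut elements below $D$ then gives
$\|w\|_{L^\infty(D)}\lesssim h^{-1/2}\|\nabla w\|_{\Omega_D}$. Consequently
$|A_h(w,v_D)|\lesssim\delta^{1/2}h\|\nabla w\|_{\Omega_D}$. For $v:=\sum_Dv_D$
we obtain
\[
|A_h(w,v)|\lesssim\delta^{1/2}\|\nabla w\|_\Omega\qquad\forall w\in V_h .
\]
On the other hand, \eqref{sl2} and \eqref{moment} give
$A_h(\eta,v_D)\ge c_*a^{j+3}-C\delta h^{k+2}$. For small $c$ this implies
$A_h(\eta,v)\gtrsim h^{j+1}$.

By \eqref{orth}, $A_h(u_h-I_hu,v)=A_h(\eta,v)$. Hence
$\|\nabla(u_h-I_hu)\|_\Omega\gtrsim h^{j+1}\delta^{-1/2}$. For small $c$, this
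lower bound dominates $\|\nabla\eta\|_\Omega\lesssim h^k$, and the theorem
follows.
\end{proof}

Let $k$ be odd, $\tau=h$ and $\varepsilon\le ch$. The event
$\delta\le\varepsilon h$ has probability $\gtrsim\varepsilon$, and on it the
error is $\gtrsim h^k(h/\varepsilon)^{1/2}$. For the same $u$, estimate
\eqref{random} bounds the error by
$Ch^k(h/\varepsilon)^{1/2}\log^{1/2}(2/(\varepsilon h))$ with probability at
least $1-\varepsilon$. Theorem~\ref{thm:random} is thus sharp up to the
logarithm. For every $k$, the mean square of the error in this example is
infinite.

\subsection{Problem on a square}
\begin{theorem}\label{thm:square}
Let $d=2$ and $a=1/N$, with $N$ odd and sufficiently large. Let
$\Omega=(-\delta,1+\delta)^2$ and $u=x_1^{k+1}x_2$. There is $c_N>0$ such that,
for all sufficiently small $\delta>0$,
\[
\|u-u_h\|_{H^1(\Omega)}\ge c_N\,\delta^{-1/2}.
\]
\end{theorem}
\begin{proof}
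Number the edges $F_1,\dots,F_{4N}$ on the boundary $\Sigma$ of $(0,1)^2$
counterclockwise. Parametrize each edge by $\sigma\in[-1,1]$ in the same sense.
On $F_i$ let $\mu:=(-1)^{ki}\mathcal L_k'(\sigma)$, where $\mathcal L_k$ is the
Legendre polynomial of degree $k$. Let $v:=\sum_iv_{F_i}$, with the simplices
$T_{F_i}$ outside $(0,1)^2$.

Let $w$ be continuous and piecewise smooth on $\Sigma$, and integrate by parts
on each edge. Since $\mathcal L_k(\pm1)=(\pm1)^k$ and $4N$ is even, the vertex
terms cancel. Thus
\[
\int_\Sigma w\mu=-\frac a2\sum_{i=1}^{4N}(-1)^{ki}
\int_{-1}^1\mathcal L_k\,\partial_\sigma(w|_{F_i})\,d\sigma .
\]
This vanishes for $w\in V_h$. For $w=u$, only the $N$ edges of the top side
contribute, and the integral has the same nonzero value on each of them. As $N$
is odd, $\int_\Sigma\eta\mu=\int_\Sigma u\mu\ne0$.

By \eqref{sl2}, $A_h(\eta,v)$ tends to this nonzero number as $\delta\to0$. By
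\eqref{sl1} and equivalence of norms on the fixed mesh of $(0,1)^2$, we have
$|A_h(w,v)|\le C_N\delta^{1/2}\|w\|_{H^1(\Omega)}$ for all $w\in V_h$. Take
$w=u_h-I_hu$, and use \eqref{orth} and the boundedness of
$\|\eta\|_{H^1(\Omega)}$.
\end{proof}

After a similarity transformation, this is an example on the unit square.

\section{Conclusion}
The local flux functions that replace the penalty in \cite{BHL17} also lead to an
error analysis on cut meshes without stabilization. The error is governed by an
average of the inverse trace constants. This average is harmless for most
positions of the mesh on any Lipschitz domain. For smooth solutions it is
harmless for all positions on a uniformly convex domain in three or more
dimensions. The examples show that no estimate uniform in the cuts can hold for
the penalty free method on general domains.

We have not treated improved rates in $L^2$, quadrature errors, or the
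conditioning of the linear systems, which still suffers from small cuts
\cite{dP23}. It remains open which other curved boundaries admit estimates for
every position of the mesh. Lemma~\ref{lem:logdet} does not involve the
differential operator, so it may also be of use for elasticity and incompressible
flow.

\end{document}
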